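\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Transport equation with fractional noise]{Linear transport equation with fractional noise: the optimal regularity of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tu+b\cdot\nabla u+\dot B\cdot\nabla u=0$ with bounded data, where $B$ is a fractional Brownian motion of any Hurst parameter $H\in(0,1)$. We prove that it is well posed, in a class of adapted solutions, for every $b\in L^\infty_t\cC^\alpha_x$ with $\alpha>\frac12-\frac1{2H}$. Nothing is assumed on $\dv b$, and stability fails at this exponent. When $b$ and $\dv b$ are bounded, there is exactly one bounded adapted weak solution. Without adaptedness, the threshold for H\"older drifts is $1-\frac1{2H}$: above it, uniqueness holds as soon as $\dv b$ is locally integrable, and below it uniqueness can fail.
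\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion of Hurst parameter $H\in(0,1)$. This paper is about the Cauchy problem
\begin{equation}\label{TE}
\partial_tu+b\cdot\nabla u+\dot B_t\cdot\nabla u=0\quad\text{on }[0,1]\times\R^d,\qquad u|_{t=0}=u_0\in L^\infty(\R^d).
\end{equation}
The drift $b$ is deterministic and belongs to $L^\infty\cC^\alpha=L^\infty([0,1];B^\alpha_{\infty,\infty})$. We ask how small $\alpha$ may be.

Without noise, the theory of DiPerna and Lions \cite{DL} needs a full weak derivative of $b$. For $H=1/2$, Flandoli, Gubinelli and Priola \cite{FGP} proved uniqueness of bounded solutions for H\"older drifts if $\dv b\in L^p$ with $p>2$, or if $\alpha>1/2$ and $\dv b\in L^1_{\rm loc}$. Catellier \cite{Cat} treated fractional noise with $H>1/3$ by means of controlled rough paths. He obtained existence when $b$ and $\dv b$ are bounded, and uniqueness when both are H\"older continuous with an exponent larger than $\max(0,1-\frac1{2H})$. Related results are in \cite{Nil,AMP,GGu}. Galeati and Gerencs\'er \cite{GGe} reached all $H$ with $\alpha>\max(0,1-\frac1{2H})$ and no condition on the divergence, for solutions in $L^\infty_tW^{1,p}_x$.

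The exponent $1-\frac1{2H}$ comes from the strong theory of the characteristic equation
\begin{equation}\label{SDE}
\Phi_t(x)=x+\int_0^tb_r(\Phi_r(x))\dd r+B_t,
\end{equation}
see \cite{CG,GGe}. Hess-Childs and Rowan \cite{HR} showed that it is sharp for that theory. Below it, only weak uniqueness for \eqref{SDE} is available. For $H\neq1/2$ it is known for autonomous drifts when $H<1/2$ and $\alpha>\frac12-\frac1{2H}$ \cite{BM}, and when $b$ is bounded and $1/2<H<(\sqrt5+1)/4$ \cite{BLL}. We will solve \eqref{TE} without using the characteristics of $b$, for all $H$ and all $\alpha>\alpha_*$. Here and throughout,
\[
\alpha_*=\frac12-\frac1{2H},\qquad \theta=1-\alpha_*=\frac12+\frac1{2H}.
\]

We first describe the solutions. Let $\Omega$ be the space of continuous paths $[0,1]\to\R^d$ starting at $0$, and write $w_{s,t}=w_t-w_s$ for $w\in\Omega$. If $b$ is bounded and $\dv b\in L^1_{\rm loc}([0,1]\times\R^d)$, a \emph{weak solution along $w$} is a bounded Borel function $u$ such that, for all $t$ and all $\varphi\in C_c^\infty(\R^d)$,
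\begin{equation}\label{weak}
\la u_t,\varphi\ra=\la u_0,\varphi(\cdot+w_t)\ra+\int_0^t\big\la u_r,\dv\big(b_r\,\varphi(\cdot+w_{r,t})\big)\big\ra\dd r .
\end{equation}
This means that $v_t=u_t(\cdot+w_t)$ is a weak-$*$ continuous distributional solution of $\partial_tv+b_t(\cdot+w_t)\cdot\nabla v=0$. In the setting of \cite{Cat}, these are the weak controlled solutions (Appendix \ref{app}).

Realize $B$ as the coordinate process on $(\Omega,\PP)$. An \emph{adapted process} is a bounded Borel function $u_t(x,\omega)$ such that each $u_t$ is almost everywhere equal to a function of $x$ and $\omega|_{[0,t]}$. Processes that agree almost everywhere at each time are identified. An adapted process is an \emph{adapted weak solution} if, for each $t$ and $\varphi$, \eqref{weak} holds almost surely with $w=B$.

When $b$ or $\dv b$ is only a distribution, \eqref{weak} has no meaning for a general bounded $u$. It turns out that the solution becomes differentiable in space once an arbitrarily small part of the noise is resampled. For $\eps\in(0,1]$, this resampling is the Mehler operator
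\[
M_\eps F(\omega)=\int_\Omega F\big(\sqrt{1-\eps^2}\,\omega+\eps\omega'\big)\,\PP(\mathrm d\omega').
\]
Let $\cH$ be the real linear span of the variables $B^j_s$. For $\xi\in\cH$, let $\E^\xi$ be the expectation under $\PP^\xi=e^\xi\PP/\E e^\xi$. Let $b^n_t$ be the convolution of $b_t$ with the centered Gaussian density of covariance $n^{-2}I$.

\begin{definition}\label{def}
An adapted process $u$ is \emph{regular} if $\int_0^1\esssup_\omega\|M_\eps u_r\|_{\cC^\theta}\dd r<\infty$ for every $\eps\in(0,1]$. An \emph{averaged solution} of \eqref{TE} is a regular process such that, for all $t\in[0,1]$, $\varphi\in C_c^\infty$ and $\xi\in\cH$,
\begin{equation}\label{avg}
\E^\xi\big[\la u_t,\varphi\ra-\la u_0,\varphi(\cdot+B_t)\ra\big]=\lim_{n\to\infty}\int_0^t\E^\xi\big\la u_r,\dv\big(b^n_r\,\varphi(\cdot+B_{r,t})\big)\big\ra\dd r .
\end{equation}
\end{definition}

The class of regular processes depends neither on $b$ nor on $\alpha$. By Lemma \ref{product} below, the choice of mollification plays no role. Our main result is the following.

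\begin{theorem}\label{main}
Let $H\in(0,1)$, $d\ge1$ and $u_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item Let $\alpha>\alpha_*$ and $b\in L^\infty\cC^\alpha$. Then \eqref{TE} has a unique averaged solution, which is the classical one if $b$ is smooth. If a sequence of drifts is bounded in $L^\infty\cC^\alpha$ and converges to $b$ in $L^\infty\cC^{\alpha'}$ for some $\alpha'\in\R$, the solutions converge weakly-$*$ in $L^\infty(\R^d\times\Omega)$ at every time.
\item If $b$ and $\dv b$ are bounded, the averaged solution is the unique adapted weak solution.
\item The stability in \textup{(1)} is false for every $\alpha\le\alpha_*$. There are a vector $c\ne0$ and smooth drifts $b^{(\lambda)}$, autonomous if $d\ge2$, which are bounded in $L^\infty\cC^{\alpha_*}$ and tend to $0$ in $L^\infty\cC^{\alpha}$ for all $\alpha<\alpha_*$ as $\lambda\to\infty$, and whose solutions satisfy
\[
u^{(\lambda)}_t(x)\longrightarrow u_0(x-B_t+tc)\quad\text{in probability}
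\]
for all $t$, all $x$ and all bounded continuous $u_0$.
\end{enumerate}
\end{theorem}

Since $\alpha_*<0$, part (1) covers all bounded drifts and a range of distributions, whatever $H$ is. By part (2), the hypotheses under which \cite{Cat} proves existence already give uniqueness among adapted solutions. The uniqueness theorem of \cite{Cat} does not require adaptedness, and our second result identifies the threshold for that stronger property.

\begin{theorem}\label{pbp}
Let $H\in(0,1)$.
\begin{enumerate}
\item Let $\alpha>\max(0,1-\frac1{2H})$, $b\in L^\infty\cC^\alpha$ and $\dv b\in L^1_{\rm loc}([0,1]\times\R^d)$. Almost surely, for every $u_0\in L^\infty$, the function $u_0\circ\Phi_t^{-1}$ is the unique weak solution along $B$.
\item Let $d\ge2$, $H>1/2$ and $0<\alpha<1-\frac1{2H}$. There is a deterministic divergence-free $b\in L^\infty\cC^\alpha$ such that almost surely, for every $u_0\in L^\infty$, there are infinitely many weak solutions along $B$.
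\end{enumerate}
\end{theorem}

Part (1) replaces the H\"older assumption of \cite{Cat} on $\dv b$ by the local integrability needed to write \eqref{weak}. For $H=1/2$ it removes the restriction $\alpha>1/2$ of \cite{FGP}. Part (2) shows that adaptedness cannot be dropped from Theorem \ref{main}(2).

Some questions are not addressed. Theorem \ref{main}(3) concerns stability and uses compressible fields, so a better exponent may hold when $\dv b=0$. In Theorem \ref{pbp} the endpoint $1-\frac1{2H}$ is left open, and the example depends on time. We do not treat the random drifts which \cite{Cat} allows in Fourier--Lebesgue spaces.

For $H=1/2$, testing against exponentials reduces \eqref{TE} to a parabolic equation. This is the Wiener uniqueness of \cite{LR,Mau}, and the role of $\alpha_*=-1/2$ is known from \cite{FIR,KP}. No such reduction is available for $H\ne1/2$. We use instead an infinite Duhamel expansion, and extract from $B$ independent Gaussian variables that regularize each of its factors. Moving derivatives onto Gaussian densities in iterated integrals is an idea of Davie \cite{Dav}, used for fractional noise in \cite{BNP}. Theorem \ref{pbp}(1) combines the flow of \cite{GGe} with a Lipschitz change of variables, as in \cite{CC}. Theorem \ref{pbp}(2) is the counterpart of \cite{HR} for bounded solutions. We borrow from that paper the use of a random drift and of the Berry--Esseen theorem, and from Depauw \cite{Dep} the use of mixing in finite time.

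Section \ref{prelim} contains the decomposition of the noise and the resulting estimates. Solutions are constructed in Section \ref{exist}, the uniqueness statements are proved in Section \ref{unique}, and the two counterexamples are in Section \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and function spaces}
We write $\|\cdot\|_s$ for the norm of $\cC^s=B^s_{\infty,\infty}(\R^d)$, and $\|b\|_{\infty,s}=\sup_t\|b_t\|_s$. Time-dependent distributions are assumed weakly measurable in time. A field is called \emph{smooth} if it and each of its spatial derivatives are bounded, uniformly in time. We put
\[
\tau_zf=f(\cdot-z),\qquad P_\sigma f=\E f(\cdot+\sigma Z),\qquad \|f\|_*=\|f\|_\infty+\|\dv f\|_\infty,
\]
where $Z$ is a standard Gaussian vector. Thus $b^n=P_{1/n}b$.

The spaces $\cC^s$ are nested, so in Theorem \ref{main}(1) we may and do assume $\alpha_*<\alpha<0$. We fix an integer $m>\theta$. For $0<\sigma\le1$ we have the standard bounds \cite[Chapter 2]{BCD}
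\begin{gather}
\|P_\sigma f\|_\infty+\sigma\|\nabla P_\sigma f\|_\infty\le C\sigma^\alpha\|f\|_\alpha,\qquad
\sigma\|\nabla P_\sigma g\|_\infty+\sigma^\theta\|P_\sigma g\|_\theta\le C\|g\|_\infty,\label{heat}\\
\|f\cdot\nabla g\|_\alpha\le C\|f\|_\alpha\|g\|_\theta,\qquad |\la f,\varphi\ra|\le C\|f\|_\alpha\|\varphi\|_{W^{m,1}}.\label{prod}
\end{gather}
The product estimate holds because $\alpha+\theta-1=\alpha-\alpha_*>0$. From $f\cdot\nabla g=\dv(fg)-g\dv f$ we also get
\begin{equation}\label{heatdiv}
\|P_\sigma(f\cdot\nabla g)\|_\infty\le C\sigma^{-1}\|f\|_*\|g\|_\infty .
\end{equation}
The operator $P_\sigma$ does not increase $\|\cdot\|_\alpha$ or $\|\cdot\|_*$, and $\|b^n-b\|_{\infty,\alpha'}\to0$ for $\alpha'<\alpha$.

Let $\cG_t=\sigma(B_{t,s}:t\le s\le1)$, a decreasing family of $\sigma$-fields. By the Cameron--Martin theorem, the law of $B$ under $\PP^\xi$ is that of $B+h$ under $\PP$, where $h_s=\E[\xi B_s]$. The variables $e^\xi$, $\xi\in\cH$, span a dense subspace of $L^1(\PP)$.

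\subsection{A splitting of the fractional Brownian motion}
Given $k\ge0$ and times $\mathbf t=(t_0,\dots,t_{k+1})$ with $0\le t_0<\dots<t_{k+1}\le1$, set
\[
\Delta_i=t_i-t_{i-1},\qquad m_i=\min(\Delta_i,\Delta_{i+1}),\qquad \gamma=\max(\tfrac12-H,0).
\]
Fix $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=\psi(1/2)=1$, and let $\psi_I$ be its affine copy on an interval $I$. Define steps and bumps by
\[
g_i(s)=\Delta_i^{-1}\int_0^s\psi_{(t_{i-1},t_i)}\quad(1\le i\le k+1),\qquad \chi_i=\psi_{(t_i-m_i/2,\;t_i+m_i/2)}\quad(1\le i\le k).
\]

\begin{lemma}\label{split}
There is $c_0=c_0(H)\in(0,1)$ such that, for every $\mathbf t$, the process $B$ has the law of
\begin{equation}\label{Bhat}
\hat B=Y+c_0B'_{\cdot\wedge t_0}+\sum_{i=1}^{k+1}\sigma_ig_iZ_i+\sum_{i=1}^k\rho_i\chi_iZ_i',
\qquad \sigma_i=\frac{c_0\Delta_i^H}{(k+1)^\gamma},\quad\rho_i=c_0m_i^H.
\end{equation}
Here $Y$ is a continuous centered Gaussian process, $B'$ is a copy of $B$, the $Z_i,Z_i'$ are standard Gaussian vectors in $\R^d$, and all of them are independent. On $[0,t_0]$, $Y$ has the law of $\sqrt{1-c_0^2}\,B$.
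\end{lemma}

\begin{proof}
The coordinates are independent, so let $d=1$. For a step function $f$ supported in $[0,1]$, the spectral representation of $B$ gives $\Var\int f\dd B=c_H\|f\|^2_{\dot H^{1/2-H}(\R)}$. We claim that each of the three processes $X$ added to $Y$ in \eqref{Bhat} satisfies
\begin{equation}\label{dom}
\Var\int f\dd X\le C(H)\,c_0^2\,\|f\|_{\dot H^{1/2-H}}^2 .
\end{equation}
For small $c_0$, the covariance of $B$ minus the three covariances is then nonnegative definite, and we take it as the covariance of $Y$. The increments of $Y$ have smaller variance than those of $B$, so $Y$ has a continuous version. The last assertion follows because the $g_i$ and $\chi_i$ vanish on $[0,t_0]$.

For the stopped process, \eqref{dom} says that multiplication by the indicator of a half-line is bounded on $\dot H^{1/2-H}$. In Fourier variables, this is the boundedness of the Hilbert transform on $L^2(|y|^{1-2H}\mathrm dy)$, which holds since $|1-2H|<1$ \cite{HMW}.

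For the two sums, by duality, we must show that
\begin{equation}\label{bessel}
\Big\|\sum a_i\sigma_ig_i'\Big\|_{\dot H^{H-1/2}}+\Big\|\sum a_i\rho_i\chi_i\Big\|_{\dot H^{H+1/2}}\le Cc_0|a|_{\ell^2}.
\end{equation}
For disjoint intervals $I_i$ and $0\le s\le2$ we have
\[
\Big\|\sum a_i\psi_{I_i}\Big\|_{\dot H^s}^2\le C\sum a_i^2|I_i|^{1-2s}.
\]
Indeed, this is clear for $s=0$ and $s=2$, and the other cases follow by interpolation of weighted $L^2$ spaces. Taking $s=H+1/2$ bounds the second term of \eqref{bessel}. If $H\ge1/2$, taking $s=H-1/2$ bounds the first one. If $H<1/2$, we use the embedding $L^p\subset\dot H^{H-1/2}$ with $1/p=1-H$, and
\[
\Big\|\sum a_i\sigma_ig_i'\Big\|_{L^p}=Cc_0(k+1)^{-\gamma}|a|_{\ell^p}\le Cc_0|a|_{\ell^2},
\]
where the last step is H\"older's inequality, since $1/p-1/2=\gamma$.
\end{proof}

\subsection{Averages of iterated transport operators}
For smooth fields $f_1,\dots,f_k$ on $\R^d$ and $z\in\Omega$, define an operator on distributions by
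\[
\cK_{\mathbf t}(z)=\tau_{z_{t_k,t_{k+1}}}(f_k\cdot\nabla)\,\tau_{z_{t_{k-1},t_k}}\cdots(f_1\cdot\nabla)\,\tau_{z_{t_0,t_1}}.
\]
Fix $\eps\in(0,1]$ and $w\in\Omega$. Let $\bar\cK$ be the average of $\cK_{\mathbf t}(w+\eps\hat B)$ over the variables $Z_i,Z_i'$. It is a random operator that depends on $Y$ but not on $B'$.

\begin{lemma}\label{kernel}
There are $C,\nu>0$ and deterministic functions $Q_j(\mathbf t)$, depending only on $d,H,\alpha,\eps$, such that, with $F=\prod_{i=1}^k\|f_i\|_\alpha$ and $f_0$ a further smooth field,
\begin{align*}
\|\bar\cK g\|_\infty&\le Q_1F\|g\|_\infty, & \|\bar\cK g\|_\theta&\le Q_2F\|g\|_\infty,\\
\|\bar\cK g\|_\infty&\le Q_3F\|g\|_\alpha\quad(k\ge1), & \|\bar\cK(f_0\cdot\nabla g)\|_\infty&\le Q_4\|g\|_\infty\textstyle\prod_{i=0}^k\|f_i\|_*.
\end{align*}
Moreover, with $(e_1,e_2,e_3,e_4)=(0,\theta H,0,H)\in[0,1)^4$,
\begin{equation}\label{simplex}
\int_{t_0<t_1<\dots<t_k<t_{k+1}}Q_j(\mathbf t)\dd t_1\cdots\mathrm dt_k\le\frac{C^{k+1}}{(k!)^{\nu}}\,(t_{k+1}-t_0)^{-e_j}.
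\end{equation}
\end{lemma}

\begin{proof}
The variable $Z_i$ only enters the increment over $[t_{i-1},t_i]$. The variable $Z_i'$ enters the two increments adjacent to $t_i$, with opposite signs, and $\tau_{-z}(f\cdot\nabla)\tau_z=(\tau_{-z}f)\cdot\nabla$. By independence, with $y=w+\eps Y$,
\[
\bar\cK=P_{\eps\sigma_{k+1}}\tau_{y_{t_k,t_{k+1}}}\big((P_{\eps\rho_k}f_k)\cdot\nabla\big)\cdots P_{\eps\sigma_2}\tau_{y_{t_1,t_2}}\big((P_{\eps\rho_1}f_1)\cdot\nabla\big)P_{\eps\sigma_1}\tau_{y_{t_0,t_1}}.
\]
For the first three bounds, pair each gradient with the heat operator on its right and use \eqref{heat}. For the fourth, pair it with the one on its left and use \eqref{heatdiv}. Up to a factor $C^{k+1}$, this gives
\[
Q_1=\prod_{i=1}^k\rho_i^\alpha\sigma_i^{-1},\qquad Q_2=Q_1\sigma_{k+1}^{-\theta},\qquad Q_3=Q_1\sigma_1^\alpha,\qquad Q_4=\prod_{i=1}^{k+1}\sigma_i^{-1}.
\]

Use $m_i^{\alpha H}\le\Delta_i^{\alpha H}+\Delta_{i+1}^{\alpha H}$ and $(k+1)^k\le e^kk!$. Each $Q_j$ is then at most $C^{k+1}(k!)^\gamma$ times a sum of at most $2^k$ monomials $\prod_{i=1}^{k+1}\Delta_i^{p_i-1}$. In $Q_1,Q_2,Q_3$, a gap $\Delta_i$ with $i\le k$ receives the exponent $-H$ once and the exponent $\alpha H$ at most twice. The last gap receives each of $-\theta H$ and $\alpha H$ at most once. Since
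\[
1-H+2\alpha H=2H(\alpha-\alpha_*),\qquad 1-\theta H+\alpha H=H(\alpha-\alpha_*),
\]
all the $p_i$ lie in $[H(\alpha-\alpha_*),1]$. This is also true in $Q_4$, where $p_i=1-H$.

With $p=\sum p_i$, the integral of such a monomial is
\[
(t_{k+1}-t_0)^{p-1}\,\Gamma(p)^{-1}\prod_i\Gamma(p_i).
\]
Put $\beta=1-H+\alpha H$. In the four cases, $p-1$ equals $k\beta$, $k\beta-\theta H$, $k\beta+\alpha H$ and $k(1-H)-H$. Hence $p-1\ge-e_j$, where for $j=3$ we use $k\ge1$ and $\beta+\alpha H>0$. Also $p\ge k\beta$, so Stirling's formula gives $\Gamma(p)\ge C^{-k-1}(k!)^\beta$. Finally $\beta>(1-H)/2>\gamma$, and \eqref{simplex} holds with $\nu=\beta-\gamma$.
\end{proof}

\section{Averaged solutions, existence}\label{exist}

The goal of this section is the following quantitative statement.

\begin{theorem}\label{existence}
Let $\alpha_*<\alpha<0$ and $u_0\in L^\infty$. To each $b\in L^\infty\cC^\alpha$ one can associate an averaged solution $u$, with $|u|\le\|u_0\|_\infty$, in such a way that the following holds. If $\|b\|_{\infty,\alpha}$ and $\|\tilde b\|_{\infty,\alpha}$ are at most $K$, then for all $t\in(0,1]$, $\eps\in(0,1]$ and $\xi\in\cH$,
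\begin{align}
\esssup_\omega\|M_\eps u_t\|_\theta&\le C_{K,\eps}\,t^{-\theta H}\|u_0\|_\infty,\label{reg}\\
\|\E^\xi(u_t-\tilde u_t)\|_\infty&\le C_K\|u_0\|_\infty\|b-\tilde b\|_{\infty,\alpha}.\label{stab}
\end{align}
\end{theorem}

\subsection{Expansion of the solution for a smooth drift}\label{smooth}
Let $b$ be smooth. For each $z\in\Omega$, the method of characteristics gives a weak solution $u(z)$ along $z$. It is bounded by $\|u_0\|_\infty$, and $u_t(z)$ depends only on $z|_{[0,t]}$. In the sense of distributions, \eqref{weak} reads
\[
u_t=\tau_{z_t}u_0-\int_0^t\tau_{z_{r,t}}(b_r\cdot\nabla u_r)\dd r .
\]
Iterating, with $f_i=b_{t_i}$ in the operators $\cK$, we find
\begin{align*}
u_t(z)={}&\sum_{j=0}^k(-1)^j\int_{0<t_1<\dots<t_j<t}\cK_{(0,t_1,\dots,t_j,t)}(z)\,u_0\\
&+(-1)^{k+1}\int_{0<t_0<\dots<t_k<t}\cK_{(t_0,\dots,t_k,t)}(z)\big(b_{t_0}\cdot\nabla u_{t_0}(z)\big).
\end{align*}
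When paired with a test function, each integrand is bounded uniformly in $z$ and in the times. We may therefore take $z=w+\eps B$, take expectations under the integrals, and apply Lemma \ref{split} to each tuple of times.

In the last term, $u_{t_0}(w+\eps\hat B)$ does not depend on the $Z_i,Z_i'$. By the bound involving $Q_4$, the expectation of this term is $O(C^k(k!)^{-\nu})$ in $L^\infty$, so it tends to $0$. Thus
\begin{equation}\label{dyson}
\E\,u_t(w+\eps B)=\sum_{j\ge0}(-1)^j\int_{0<t_1<\dots<t_j<t}\E\,\bar\cK u_0 .
\end{equation}
The bound involving $Q_2$, with $w=\sqrt{1-\eps^2}\,\omega$, gives \eqref{reg}. The $j$-th term of \eqref{dyson} is $j$-linear in $b$. So the bound involving $Q_1$, with $\eps=1$ and $w=h$, gives \eqref{stab} with $C_K=\sum_jjK^{j-1}C^{j+1}(j!)^{-\nu}$.

Since $\theta H<1$, the process $u$ is regular. It satisfies \eqref{avg}, because $b^n\to b$ uniformly together with its derivatives. Hence the classical solution is an averaged solution.

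\subsection{Distributional drifts}
For a regular process $u$, put $N(r)=\esssup_\omega\|M_{c_0}u_r\|_\theta$, an integrable function of $r$. The next lemma gives a meaning to the product $b\cdot\nabla u$.

\begin{lemma}\label{product}
Let $u$ be regular and $\xi\in\cH$, and let $h$ be the corresponding shift.
\begin{enumerate}
\item With the notation of Lemma \ref{split}, the variable $u_{t_0}(h+\hat B)$ depends only on $(Y,B')$. Its average $V$ over $B'$ satisfies $\|V\|_\theta\le N(t_0)$ almost surely.
\item If $r<1$, $f$ is smooth and $\Psi$ is a $\cG_r$-measurable random element of $W^{m,1}$, then
\[
|\E^\xi\la u_r,\dv(f\Psi)\ra|\le C\,N(r)\,\|f\|_\alpha\,\E^\xi\|\Psi\|_{W^{m,1}},
\]
provided the last expectation is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,t_0]$ we have $h+\hat B=h+Y+c_0B'$. So $V$ is the value of $M_{c_0}u_{t_0}$ at the path $(h+Y)/\sqrt{1-c_0^2}$. On $[0,t_0]$ this path has the law of a Cameron--Martin shift of $B$, which is equivalent to the law of $B$. This proves (1).

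For (2), take $\mathbf t=(r,1)$. The increments of $\hat B$ after time $r$ do not involve $B'$, so neither does $\Psi(h+\hat B)$. Averaging over $B'$ turns the expectation into $-\E\la f\cdot\nabla V,\Psi(h+\hat B)\ra$, and \eqref{prod} concludes.
\end{proof}

For a smooth time-dependent field $f$ and a $\cG_t$-measurable test function $\Psi$, define the defect
\[
D^\xi_t(u,f,\Psi)=\E^\xi\Big[\la u_t,\Psi\ra-\la u_0,\Psi(\cdot+B_t)\ra-\int_0^t\big\la u_r,\dv\big(f_r\Psi(\cdot+B_{r,t})\big)\big\ra\dd r\Big].
\]
Note that $\Psi(\cdot+B_{r,t})$ is $\cG_r$-measurable, so Lemma \ref{product}(2) applies to the integrand. Equation \eqref{avg} says that $D^\xi_t(u,b^n,\varphi)\to0$.

\begin{proof}[Proof of Theorem \ref{existence}]
Fix $\alpha'\in(\alpha_*,\alpha)$, and let $u^n$ be the classical solution with drift $b^n$. By \eqref{stab} for smooth drifts, applied with $\alpha'$, the sequence $\E^\xi u^n_t$ is Cauchy in $L^\infty(\R^d)$, uniformly in $t$. The $u^n$ are uniformly bounded, and the functions $e^\xi\varphi$ span a dense subspace of $L^1(\R^d\times\Omega)$. Hence $u^n_t$ converges weakly-$*$ to some $u_t$, uniformly in $t$.

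The limit is weak-$*$ continuous in $t$, so it has a jointly measurable version. It is adapted and bounded by $\|u_0\|_\infty$. The operators $M_\eps$ and $\E^\xi$ are weak-$*$ continuous, so \eqref{reg} and \eqref{stab} pass to the limit by lower semicontinuity. In particular $u$ is regular.

Finally, $D_t^\xi(u^l,b^l,\varphi)=0$ for every $l$. Lemma \ref{product}(2) with $\alpha'$, together with \eqref{reg}, gives
\[
|D^\xi_t(u^l,b^n,\varphi)|\le C\|b^l-b^n\|_{\infty,\alpha'},
\]
with $C$ independent of $l$ and $n$. Letting $l\to\infty$ and then $n\to\infty$ proves \eqref{avg}.
\end{proof}

\section{Uniqueness}\label{unique}

\subsection{The iteration lemma}
If $b$ and $\dv b$ are bounded, then $\dv(b_r^n\varphi)\to\dv(b_r\varphi)$ boundedly in $L^1$, for every test function $\varphi$. As the $e^\xi$ span a dense subspace, an adapted process then satisfies \eqref{avg} if and only if it is an adapted weak solution. We can thus treat both parts of Theorem \ref{main} together.

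\begin{lemma}\label{iterate}
Let $u$ be an adapted process that satisfies \eqref{avg} with $u_0=0$. Assume that
\begin{itemize}
\item[(A)] either $b\in L^\infty\cC^\alpha$ and $u$ is regular,
\item[(B)] or $b$ and $\dv b$ are bounded.
\end{itemize}
Then, for all $k\ge0$, $t$, $\xi$ and $\varphi$, with $f_i=b^{n_i}_{t_i}$,
\begin{equation}\label{iter}
\E^\xi\la u_t,\varphi\ra=(-1)^{k+1}\lim_{n_k\to\infty}\cdots\lim_{n_0\to\infty}\int_{0<t_0<\dots<t_k<t}\E^\xi\big\la\cK_{(t_0,\dots,t_k,t)}(B)(f_0\cdot\nabla u_{t_0}),\varphi\big\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X_t=L^1(\Omega,\cG_t,\PP^\xi;W^{m,1})$. The linear forms $\Psi\mapsto D_t^\xi(u,b^n,\Psi)$ are bounded on $\mathcal X_t$, uniformly in $n$ and $t$. In case (A) this follows from Lemma \ref{product}(2). In case (B) it follows from $\|\dv(b^n_r\Psi)\|_{L^1}\le C\|b_r\|_*\|\Psi\|_{W^{1,1}}$.

Let $\Psi=e^{\xi'}\varphi$, where $\xi'$ is a linear combination of increments of $B$ after time $t$. Then these forms tend to $0$ at $\Psi$, by \eqref{avg} applied with $\xi+\xi'$. Such $\Psi$ span a dense subspace of $\mathcal X_t$. Hence, for every $\Psi\in\mathcal X_t$,
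\begin{equation}\label{random}
\E^\xi\la u_t,\Psi\ra=\lim_{n\to\infty}\int_0^t\E^\xi\la u_r,\Psi^n_r\ra\dd r,\qquad \Psi^n_r=\dv\big(b^n_r\Psi(\cdot+B_{r,t})\big),
\end{equation}
and the integrals are bounded by $C\|\Psi\|_{\mathcal X_t}$.

Suppose that $\Psi$ is bounded in $W^{l,1}$ for every $l$, uniformly in $\omega$. For fixed $n$, the same is true of $\Psi^n_r$, uniformly in $r$, and $\Psi^n_r$ is $\cG_r$-measurable. So \eqref{random} can be applied to $\la u_r,\Psi_r^n\ra$, and the new limit can be taken out of the integral over $r$ by dominated convergence. Starting from $\Psi=\varphi$, using \eqref{random} $k+1$ times and transposing the operators gives \eqref{iter}.
\end{proof}

\subsection{Adapted solutions}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)} and \textup{(2)}]
Existence is given by Theorem \ref{existence}. In case (2), $b\in L^\infty\cC^\alpha$ for all $\alpha<0$, and the averaged solution is an adapted weak solution by the observation above.

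The difference $u$ of two solutions satisfies the assumptions of Lemma \ref{iterate}. In \eqref{iter}, replace $B$ under $\PP^\xi$ by $h+\hat B$, and use Lemma \ref{kernel} with $\eps=1$ and $w=h$.

In case (A), take $k\ge1$. By Lemma \ref{product}(1), the integrand equals $\E\la\bar\cK(f_0\cdot\nabla V),\varphi\ra$. By \eqref{prod}, its modulus is at most $C\,Q_3\,\|b\|_{\infty,\alpha}^{k+1}N(t_0)\|\varphi\|_{L^1}$, whatever the $n_i$ are. So \eqref{simplex} yields
\[
|\E^\xi\la u_t,\varphi\ra|\le\frac{C^{k+2}\|b\|_{\infty,\alpha}^{k+1}}{(k!)^\nu}\,\|\varphi\|_{L^1}\int_0^1N(r)\dd r .
\]
In case (B), the integrand equals $\E\la\bar\cK(f_0\cdot\nabla u_{t_0}),\varphi\ra$, and the bound involving $Q_4$ yields
\[
|\E^\xi\la u_t,\varphi\ra|\le\frac{(C\sup_r\|b_r\|_*)^{k+1}}{(k!)^\nu}\,\|\varphi\|_{L^1}\|u\|_\infty\int_0^t(t-r)^{-H}\dd r .
\]
In both cases, letting $k\to\infty$ gives $\E^\xi\la u_t,\varphi\ra=0$ for all $\xi$ and $\varphi$. Thus $u_t=0$.

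For smooth $b$, the averaged solution is the classical one by Section \ref{smooth}. Finally, a sequence of drifts as in (1) converges in $L^\infty\cC^{\alpha''}$ for every $\alpha''\in(\alpha_*,\alpha)$, by interpolation. The convergence of the solutions follows from \eqref{stab} with $\alpha''$.
\end{proof}

\subsection{Path-by-path uniqueness}
We use the following case of \cite[Theorem 1.4(iii)]{GGe}. If $b\in L^\infty\cC^\alpha$ with $\alpha>\max(0,1-\frac1{2H})$, then almost surely the solutions of \eqref{SDE} form a flow of $C^1$ diffeomorphisms $\Phi_t$ of $\R^d$, and $\nabla\Phi_t(x)$ is continuous in $(t,x)$.

\begin{proof}[Proof of Theorem \ref{pbp}\textup{(1)}]
Fix such a path. Put $\Theta_t=\Phi_t-B_t$, $J_t=\det\nabla\Theta_t>0$ and $\hat b_t=b_t(\cdot+B_t)$. Then $\partial_t\Theta=\hat b(t,\Theta)$ is bounded, and $\nabla\Theta$ is continuous and invertible. Hence $(t,x)\mapsto(t,\Theta_t(x))$ is a locally bi-Lipschitz homeomorphism of $[0,1]\times\R^d$.

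A bounded function $u$ is a weak solution if and only if $v_t=u_t(\cdot+B_t)$ is weak-$*$ continuous and
\[
\iint v\,\big(\partial_t\phi+\hat b\cdot\nabla\phi+\phi\dv\hat b\big)\dd x\dd t+\int u_0\phi_0\dd x=0
\]
for all $\phi\in C_c^\infty([0,1)\times\R^d)$. By mollification and dominated convergence, we may equivalently let $\phi$ range over Lipschitz functions with compact support. This class is preserved by the substitution $\zeta(t,x)=\phi(t,\Theta_t(x))$, and $\partial_t\zeta=(\partial_t\phi+\hat b\cdot\nabla\phi)(t,\Theta)$ almost everywhere.

Set $\mu=J\,v(t,\Theta)$ and $a=(\dv\hat b)(t,\Theta)\in L^1_{\rm loc}$. After the change of variables, the condition becomes
\[
\iint\mu\,(\partial_t\zeta+a\zeta)\dd x\dd t+\int u_0\zeta_0\dd x=0\quad\text{for all }\zeta .
\]
For almost every $x$, this is a scalar linear differential equation with an integrable coefficient. It is therefore equivalent to $\mu_t=u_0\exp\int_0^ta_r\dd r$ almost everywhere.

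The constant $1$ is a weak solution, so $J_t=\exp\int_0^ta_r\dd r$. The condition is thus equivalent to $v_t\circ\Theta_t=u_0$ almost everywhere. Since $t\mapsto u_0\circ\Theta_t^{-1}$ is weak-$*$ continuous, the theorem follows.
\end{proof}

\section{Optimality of the exponents}\label{sharp}

\subsection{Failure of stability at $\alpha_*$}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
Let $d\ge2$ and $\eta=\lambda^{\alpha_*}$, so that $\eta\to0$. Take
\[
b^{(\lambda)}(x)=\eta^{-1}(\cos\lambda x_1,\ \sin\lambda x_1,\ 0,\dots,0).
\]
Its norm in $\cC^\alpha$ is of order $\lambda^{\alpha-\alpha_*}$. Fix $t>0$ and $x$. We have $u^{(\lambda)}_t(x)=u_0(X_t)$, where $X$ is the backward characteristic
\[
X_s=x-\int_0^sb^{(\lambda)}(X_r)\dd r-B_{t-s,t}.
\]
Put $S=\lambda^{1/H}t$ and $U_s=\lambda X^1_{\lambda^{-1/H}s}$. Since $\lambda^{1-1/H}=\eta^2$,
\[
U_s=U_0-\eta\int_0^s\cos U_r\dd r+W_s,
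\]
where $W$ is a scalar fractional Brownian motion on $[0,S]$. Identifying the first two coordinates with $\mathbb C$,
\begin{equation}\label{displ}
X_t-x+B_t=-\frac{t}{\eta S}\int_0^Se^{iU_s}\dd s .
\end{equation}

Let $L=(\log\lambda)^{1/H}$. For $s\ge L$ and $r\in[s-L,s]$, put $\bar U_r=U_{s-L}+W_{s-L,r}$, so that $|U_r-\bar U_r|\le\eta L$. Expanding to first order in $\eta$,
\[
e^{iU_s}=e^{i\bar U_s}\Big(1-i\eta\int_{s-L}^s\cos\bar U_r\dd r\Big)+O(\eta^2L^2)=\zeta_s-\frac{i\eta}2\vartheta_s+O(\eta^2L^2),
\]
where
\[
\zeta_s=e^{i\bar U_s}-\frac{i\eta}2\int_{s-L}^se^{i(\bar U_s+\bar U_r)}\dd r,\qquad\vartheta_s=\int_{s-L}^se^{iW_{r,s}}\dd r .
\]
The error term and the interval $[0,L]$ contribute $O(\eta L^2+L/(\eta S))=o(1)$ to \eqref{displ}.

For large $\lambda$ we have $|\zeta_s|\le2$. By Lemma \ref{split} with $k=0$ and scaling, $W$ is in law the sum of $c_0L^HgZ$ and an independent process, where $g\ge0$, $g=0$ on $[0,s-L]$ and $g(s)=1$. Averaging over $Z$ shows that
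\[
|\E[\zeta_s\overline{\zeta_{s'}}]|\le4e^{-c_0^2L^{2H}/2}\qquad\text{for }L\le s'\le s-L.
\]
Since $\eta^2S=\lambda t$ and $L^{2H}=\log^2\lambda$,
\[
\E\Big|\frac1{\eta S}\int_L^S\zeta_s\dd s\Big|^2\le\frac{CL}{\lambda t}+C\eta^{-2}e^{-c_0^2\log^2\lambda/2}\longrightarrow0 .
\]

Next, $\E\vartheta_s=\int_0^Le^{-r^{2H}/2}\dd r$. For jointly Gaussian centered variables $G,G'$, one has $|\mathrm{Cov}(e^{iG},e^{iG'})|\le|\E GG'|$. Hence $|\mathrm{Cov}(\vartheta_s,\vartheta_{s'})|\le CL^4|s-s'|^{2H-2}$ when $|s-s'|\ge2L$, and this covariance is always at most $L^2$. Splitting at $|s-s'|=\sqrt S$ gives
\[
\Var\Big(\frac1S\int_L^S\vartheta_s\dd s\Big)\le C\big(L^2S^{-1/2}+L^4S^{H-1}\big)\longrightarrow0 .
\]
Therefore \eqref{displ} converges in $L^2$ to $\frac{it}2\int_0^\infty e^{-r^{2H}/2}\dd r$. This proves the claim, with $c$ a positive multiple of the second basis vector.

For $d=1$, take $b_t^{(\lambda)}(x)=\eta^{-1}\cos(\lambda x+\lambda^{1/H}t)$, and let $U$ be the phase of this cosine along the backward characteristic. The computation is the same, with $W_s$ replaced by $W_s-s$ and with the real part taken in \eqref{displ}. It gives $c=\frac12\int_0^\infty e^{-r^{2H}/2}\sin r\dd r$, which is positive because the weight is strictly decreasing.
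\end{proof}

\subsection{Non-uniqueness below $1-\frac1{2H}$}

\begin{proof}[Proof of Theorem \ref{pbp}\textup{(2)}]
It suffices to take $d=2$ and to work with $2\pi$-periodic functions. Below, $\|\cdot\|$ is the norm of $L^2(\mathbb T^2)$.

\emph{Step 1: the drift.} Choose $H'\in(0,H)$ with $\alpha+\frac1{2H'}<1$. Then choose $q>1$ close to $1$ and $s$ such that
\[
\max\Big(\alpha+\frac1{2H'},\ 2-q\Big)<s<\frac1q .
\]
This is possible because $q+1/q>2$. Let $\lambda_n=2^{\lceil q^n\rceil}$, so that $\lambda_{n+1}$ is comparable to $\lambda_n^q$. Divide $I_n=(2^{-n-1},2^{-n}]$ into $N_n=\lceil\lambda_n^{1/H'}\rceil$ equal intervals. Let $\kappa:(0,1]\to\{\pm1\}$ be constant on each of them, with independent symmetric signs.

At stage $n$, write $(x',x'')=(x_1,x_2)$ if $n$ is even and $(x',x'')=(x_2,x_1)$ if $n$ is odd. We use the same convention for other vectors, and $e''$ is the unit vector in the direction of $x''$. For $t\in I_n$, set
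\[
b_t(x)=a_n\kappa(t)\cos(\lambda_nx')\,e'',\qquad a_n=2^{n+1}N_n^{1/2}\lambda_n^{-s}.
\]
This field is divergence free. It belongs to $L^\infty\cC^\alpha$, because $a_n\lambda_n^\alpha\le C2^n\lambda_n^{\alpha+1/(2H')-s}$ is bounded.

For $w\in\Omega$, a solution of $\partial_tv+b_t(\cdot+w_t)\cdot\nabla v=0$ on $(0,1]$ satisfies $v_{2^{-n-1}}=T_nv_{2^{-n}}$, where
\[
T_nf(x)=f\big(x+\mathrm{Re}(A_ne^{i\lambda_nx'})\,e''\big),\qquad A_n=a_n\int_{I_n}\kappa(t)e^{i\lambda_nw'_t}\dd t .
\]
Each $T_n$ is an isometry of $L^2(\mathbb T^2)$.

\emph{Step 2: the size of the shears.} Suppose that $w$ is H\"older continuous with an exponent larger than $H'$. Then the oscillation of $\lambda_nw$ on the subintervals of $I_n$ tends to $0$. So, for large $n$, $\lambda_n^sA_n$ is a sum of $N_n$ independent symmetric variables whose moduli lie between $\frac12N_n^{-1/2}$ and $N_n^{-1/2}$. Its second moment is at most $1$, and its real or its imaginary part has variance at least $1/8$.

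By the Berry--Esseen theorem, the probability that $\lambda_n^s|A_n|\le n^{-2}$ is at most $C(n^{-2}+N_n^{-1/2})$. By Chebyshev's inequality, the probability that $\lambda_n^s|A_n|\ge n$ is at most $n^{-2}$. The Borel--Cantelli lemma shows that, for almost every $\kappa$,
\begin{equation}\label{An}
n^{-2}\lambda_n^{-s}\le|A_n|\le n\lambda_n^{-s}\qquad\text{for all large }n.
\end{equation}
By Fubini's theorem, we can fix $\kappa$ so that \eqref{An} holds for $\PP$-almost every $w$. From now on we fix such a $w$.

\emph{Step 3: transfer to high frequencies.} Let $E_n\subset L^2(\mathbb T^2)$ be spanned by the modes $e^{ik\cdot x}$ such that, in the convention of stage $n$,
\[
|k'|<\lambda_n/2,\qquad\lambda_{n-1}/2\le|k''|<\lambda_n/2 .
\]
The operator $T_n$ maps such a mode to a sum of modes of frequencies $(k'+l\lambda_n,k'')$, $l\in\mathbb Z$. The coefficients have moduli $|J_l(|k''A_n|)|$, where $J_l$ is the Bessel function. Distinct pairs $(k,l)$ give distinct frequencies. For large $n$, those with $1\le|l|\le\lambda_{n+1}/(4\lambda_n)$ belong to $E_{n+1}$.

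Recall that $J_0(z)^2\le C/z$ and $\sum_ll^2J_l(z)^2=z^2/2$. For $f\in E_n$ we obtain
\[
\mathrm{dist}(T_nf,E_{n+1})\le\delta_n\|f\|,\qquad\delta_n=C(\lambda_{n-1}|A_n|)^{-1/2}+C\frac{\lambda_n^2|A_n|}{\lambda_{n+1}} .
\]
By \eqref{An}, $\delta_n\le Cn\big(\lambda_n^{(s-1/q)/2}+\lambda_n^{2-q-s}\big)$ for large $n$, and this is summable. Choose $n_0$ large, with $\sum_{n\ge n_0}\delta_n\le1/2$, and choose a cosine $f\in E_{n_0}$.

Let $v$ be the solution on $(0,1]$ with $v_{2^{-n_0}}=f$. It is bounded, and $\|v_t\|=\|f\|$ for all $t>0$. By induction, $\mathrm{dist}(v_{2^{-n}},E_n)\le\|f\|/2$ for all $n\ge n_0$. As $b$ is bounded and divergence free, $t\mapsto\la v_t,\varphi\ra$ is Lipschitz for every test function $\varphi$. Hence $v_t$ has a weak limit $v_0$ as $t\to0$, and $v$ is a weak solution on $[0,1]$. A bounded sequence with $n$-th term in $E_n$ tends weakly to $0$, so $\|v_0\|\le\|f\|/2$.

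\emph{Step 4: conclusion.} For any bounded datum, the solutions with drift $b\mathbf 1_{\{t>2^{-n}\}}$ converge weakly-$*$ along a subsequence, at every time, to a weak solution with drift $b$. For the datum $v_0$, this gives a solution $\tilde v$ with $\|\tilde v_t\|\le\|v_0\|<\|v_t\|$ for $t>0$. Thus $v-\tilde v$ is a nonzero bounded solution with zero datum. Its multiples can be added to a solution with any given datum.
\end{proof}

\appendix
\section{Weak controlled solutions}\label{app}

Let $b$ and $\dv b$ be bounded, and let $w$ be the first level of a geometric rough path of H\"older exponent $\varrho\in(1/3,1/2]$. In the equivalent formulation given in \cite[Section 3]{Cat}, a bounded function $u$ is a weak controlled solution when, for every test function $\varphi$,
\begin{equation}\label{wcs}
\la u_t-u_s,\varphi\ra=\int_s^t\la u_r,\dv(b_r\varphi)\ra\dd r+\big\la u_s,\nabla\varphi\cdot w_{s,t}+\tfrac12\nabla^2\varphi:w_{s,t}^{\otimes2}\big\ra+O(|t-s|^{3\varrho}).
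\end{equation}
By Taylor's formula, \eqref{wcs} is equivalent to
\begin{equation}\label{local}
\la u_t,\varphi\ra=\la u_s,\varphi(\cdot+w_{s,t})\ra+\int_s^t\big\la u_r,\dv\big(b_r\varphi(\cdot+w_{r,t})\big)\big\ra\dd r+O(|t-s|^{3\varrho}).
\end{equation}
A weak solution along $w$ satisfies \eqref{local} with no remainder. Conversely, assume \eqref{local}. By the Banach--Steinhaus theorem, the remainder is uniform over bounded sets of $C_c^\infty$. Take a partition $(s_i)$ of $[0,t]$, apply \eqref{local} on $[s_i,s_{i+1}]$ with the test function $\varphi(\cdot+w_{s_{i+1},t})$, and sum over $i$. Since $3\varrho>1$, letting the mesh tend to $0$ gives \eqref{weak}.

\end{document}
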